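# Derivation of Higher Dimensional Periodic Recurrence Equations by Noncommutative Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every periodic rational map of the complex plane has a version in noncommuting variables with exactly the same period. One pair of formulas then gives a periodic map on $B^2$ for every finite dimensional associative algebra $B$. We also determine which finite groups of plane birational maps can be lifted by tame substitutions.

## 1. Introduction

Does a clock still keep time when its coordinates stop commuting? In discrete dynamics, a clock is a rational map $F$ with $F^n=\mathrm{id}$. Following [1], we call it a periodic recurrence equation (PRE), and the least such $n$ its period. Two examples are:

- period 2: $\ X=x,\ Y=h(x)/y$, where $h\neq0$ is a polynomial;
- period 5: $\ X=(1+x)/y,\ Y=x$.

Yumibayashi [1] derives higher dimensional PREs by splitting each variable into real and imaginary parts, and then letting both parts be complex. In the coordinates $x\pm\sqrt{-1}\,u$, one such step gives the product of $F$ with its complex conjugate. So that procedure produces only products. The conclusion of [1] suggests using quaternions instead, and does so for $X=1/x$.

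In two variables, direct substitution fails. The fifth iterate of $X=y^{-1}(1+x),\ Y=x$ is a nontrivial conjugation, so this map has infinite order. Periodicity up to such a twist is familiar in noncommutative dynamics [2, 3, 4]. The closest general result is due to Usnich [5]: the plane Cremona group acts by *outer* automorphisms on a ring of noncommutative rational functions. Hence each planar PRE has a noncommutative version whose $n$-th iterate is a conjugation. Individual nonlinear examples with exact period are known, such as the involution of Derksen and Volčič [6]. We show that the conjugation can always be removed.

Put $K=\mathbb C(x,y)$ and $\mathrm{Cr}=\mathrm{Aut}_{\mathbb C}K$. Let $A$ be the algebra of noncommutative rational functions in $x,y$ that are defined at some pair of scalars (see §2.1). An automorphism $\Phi$ of $A$ induces an element $\bar\Phi\in\mathrm{Cr}$, and we call $\Phi$ a *lift* of $\bar\Phi$. We call $\Phi$ *tame* if it is a composite of inner automorphisms and substitutions

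$$(x,y)\mapsto(\ell_0^{-1}\ell_1,\ \ell_0^{-1}\ell_2),\qquad (x,y)\mapsto(x^{-1},y^{-1}),\tag{1}$$

where $\ell_0,\ell_1,\ell_2$ form a basis of $\mathbb C+\mathbb Cx+\mathbb Cy$.

**Theorem 1.** *Every PRE on $\mathbb C^2$ of period $n$ has a tame lift $\Phi$ with $\Phi^n=\mathrm{id}$. This lift is unique up to conjugation by an inner automorphism. For every finite dimensional unital associative $\mathbb C$-algebra $B\ne0$, the formulas $X=\Phi(x),\ Y=\Phi(y)$ define a PRE of period $n$ on $B^2$.*

For commutative $B$ this is ordinary substitution, as in [1]. Matrix algebras give PREs of dimension $2m^2$ for every $m$, and $m=2$ is the case of the complexified quaternions.

Several PREs may generate a finite group $G\subset\mathrm{Cr}$. A *tame lift* of $G$ is a homomorphism $g\mapsto\Phi_g$ into the tame automorphisms with $\bar\Phi_g=g$. A *model* is a smooth projective surface with function field $K$. Every finite $G$ acts biregularly on a model $S$ that is either a $G$-conic bundle or a del Pezzo surface with $\operatorname{rk}\mathrm{Pic}(S)^G=1$ [7].

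**Theorem 2.** *For such a model $S$, the group $G$ has no tame lift if and only if both of the following hold:*

1. $\mathrm{Pic}(S)^G=\mathbb ZK_S$;
2. *for some prime $p$ dividing $K_S^2$, a Sylow $p$-subgroup of $G$ has no fixed point on $S$.*

*This occurs for $K_S^2=2,3,4,6$ and for no other degree.*

In §2 we review Usnich's construction in the form we need. In §3 we give the procedure and prove the theorems. Examples are in §4, and §5 is the conclusion.

## 2. Noncommutative Rational Maps and Derivation of Lifts

The construction in this section is Usnich's [5], up to duality and the choice of generators. We include proofs because we need its intermediate steps.

### 2.1 The algebra $A$

Let $\Sigma$ be the set of square matrices $L=L_0+L_1x+L_2y$, with complex $L_i$, whose determinant is nonzero when $x,y$ commute. Let $A$ be the universal localization [8] of $\mathbb C\langle x,y\rangle$ at $\Sigma$. Letting $x,y$ commute gives a homomorphism $A\to K$, $a\mapsto\bar a$.

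**Lemma 1.** *The algebra $A$ is local, with residue field $K$ and centre $\mathbb C$. For $B$ as in Theorem 1, each $\Phi\in\mathrm{Aut}\,A$ defines a birational map $\Phi_B$ of $B^2$. This map restricts to the map given by $\bar\Phi$ on scalar pairs, and $(\Phi\Psi)_B=\Psi_B\circ\Phi_B$.*

*Proof.* Consider the elements $a=uL^{-1}v$, with $L\in\Sigma$ and constant vectors $u,v$. They include $x$, $y$ and the entries of each $L^{-1}$. Block triangular matrices show that they are closed under sums and products. So they exhaust $A$. If $\bar a\neq0$, then $\begin{pmatrix}L&v\\u&0\end{pmatrix}\in\Sigma$, so its Schur complement $-a$ is invertible. Thus $A$ is local with residue field $K$.

Let $a=uL^{-1}v$ be central. Map $A$ to $K\langle\langle\varepsilon_1,\varepsilon_2\rangle\rangle$ by $x\mapsto x+\varepsilon_1$, $y\mapsto y+\varepsilon_2$. The image of $a$ commutes with $\varepsilon_1,\varepsilon_2$, so it has only a constant term. Choose a point $q\in\mathbb C^2$ where $L$ is invertible, and normalize $L=1-M_1(x-q_1)-M_2(y-q_2)$. Specializing the series at $q$ gives $uMv=0$ for every nonempty word $M$ in $M_1,M_2$. The span $V$ of these vectors $Mv$ is stable under $M_1,M_2$, and $L|_V\in\Sigma$. Hence $L^{-1}v\in v+V\otimes A$, and $a=uv\in\mathbb C$.

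Finally, let $\mathcal R$ be the local ring of $B^2$ at the generic point of the scalar plane $\mathbb C^2$. Each $L\in\Sigma$, evaluated at the generic pair of $B^2$, is invertible over $B\otimes\mathcal R$, because it is invertible modulo the maximal ideal of $\mathcal R$. This gives a homomorphism $A\to B\otimes\mathcal R$. So $\Phi_B$ is defined at a general scalar pair, where it is the birational map given by $\bar\Phi$. These maps can therefore be composed, and the composition rule follows from the universal property of $A$. ∎

### 2.2 Derivation of lifts from acyclic sheaves

A bounded complex $E$ of coherent sheaves on a model $S$ is called *acyclic* if $R\Gamma(S,E)=0$. For example, the ideal sheaf $I_q$ of a point is acyclic. Let $\mathcal Q(S)$ be the Verdier quotient of the derived category of acyclic complexes by those that vanish at the generic point. On $\mathbb P^2$ we use homogeneous coordinates with $x=\xi_1/\xi_0$, $y=\xi_2/\xi_0$.

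**Lemma 2.**

(a) *For a birational morphism $\pi:S'\to S$ of models, $L\pi^*:\mathcal Q(S)\to\mathcal Q(S')$ is an equivalence.*

(b) *$\mathcal Q(\mathbb P^2)$ is equivalent to the category of perfect complexes over $A$. Here $\mathcal O(-2)$ corresponds to $A$, its endomorphisms $\xi_0^{-1}\xi_1$ and $\xi_0^{-1}\xi_2$ correspond to $x$ and $y$, and the generic fibre corresponds to reduction to $K$.*

(c) *Under these equivalences, an acyclic sheaf of rank $r$ on any model corresponds to $A^r$.*

*Proof.* (a) Since $R\pi_*\mathcal O=\mathcal O$, both $L\pi^*$ and $R\pi_*$ preserve acyclicity. They also preserve generic fibres. The unit and counit of their adjunction are generically isomorphisms, so they become isomorphisms in the quotients.

(b) By Beilinson's theorem [9], the acyclic complexes on $\mathbb P^2$ are generated by $\mathcal O(-2)$ and $\mathcal O(-1)$. They are the perfect complexes over the hereditary algebra $\Lambda=\mathrm{End}(\mathcal O(-2)\oplus\mathcal O(-1))$. Each is thus a direct sum of shifts of complexes $\mathcal O(-2)^a\to\mathcal O(-1)^b$. Such a complex vanishes generically exactly when its matrix is square with nonzero determinant. Let $\sigma$ be the set of these matrices. Inverting $\xi_0$ turns $\Lambda$ into $M_2(\mathbb C\langle x,y\rangle)$, so $\sigma^{-1}\Lambda=M_2(A)$.

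We now use a theorem of Neeman and Ranicki [10, Theorem 0.7]. If $\mathrm{Tor}^\Lambda_i(\sigma^{-1}\Lambda,\sigma^{-1}\Lambda)=0$ for $i>0$, then the quotient of the perfect $\Lambda$-complexes by the thick subcategory generated by the cones of $\sigma$ embeds fully faithfully in the perfect $\sigma^{-1}\Lambda$-complexes. The hypothesis holds for hereditary rings [11]. The embedding is essentially surjective, since projective $A$-modules are free. The generic fibre is given by tensoring with $\Lambda\to M_2(K)$, which is reduction to $K$.

(c) A perfect complex over a local ring is isomorphic to a free complex whose differentials reduce to zero. The ranks of its terms are therefore determined by its reduction. ∎

Let $E$ be an acyclic sheaf of rank one. Comparing it with $\mathcal O(-2)$ on a model dominating both $S$ and $\mathbb P^2$ gives an isomorphism $A\cong\mathrm{End}_{\mathcal Q(S)}(E)$, which we call a *framing*. Framings differ by inner automorphisms of $A$.

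An element $f\in\mathrm{Cr}$ gives an isomorphism between two suitable models. Pulling back endomorphisms along it, and using framings on both sides, gives a lift of $f$. Its class $\Omega(f)\in\mathrm{Out}\,A$ is independent of the choices. Since pull-backs compose, $\Omega$ is a homomorphism.

**Lemma 3.** *The tame lifts of $f$ are exactly the automorphisms in the class $\Omega(f)$.*

*Proof.* By the Noether–Castelnuovo theorem, $\mathrm{Cr}$ is generated by $PGL_3(\mathbb C)$ and $(x,y)\mapsto(1/x,1/y)$. So it suffices to show that $\Omega$ sends these generators to the classes of (1). For $PGL_3(\mathbb C)$ this follows from Lemma 2(b).

For the inversion, blow up the points $\xi_0=\xi_1=0$ and $\xi_0=\xi_2=0$, and let $e_1,e_2$ be equations of the exceptional curves. Write
$$\xi_0=e_1s_0=e_2t_0,\qquad \xi_1=e_1s_1,\qquad \xi_2=e_2t_1.$$
Then $(s_0:s_1)$ and $(t_0:t_1)$ define a morphism to $\mathbb P^1\times\mathbb P^1$. For $i=0,1$, we have $e_2\xi_i=s_ie_1e_2$ as maps $\mathcal O(-2)\to\mathcal O(0,-1)$. Hence $e_1e_2:\mathcal O(-2)\to\mathcal O(-1,-1)$ carries $\xi_0^{-1}\xi_1$ to $s_0^{-1}s_1$. Likewise it carries $\xi_0^{-1}\xi_2$ to $t_0^{-1}t_1$. The inversion exchanges $s_0,s_1$ and exchanges $t_0,t_1$, so it inverts both endomorphisms. ∎

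## 3. Procedure

### 3.1 A criterion

Let a finite group $G\subset\mathrm{Cr}$ act biregularly on a model $S$. A *projective linearization* of an object $E$ is a family of isomorphisms $\lambda_g:g^*E\to E$ with
$$\lambda_g\circ g^*\lambda_h=c(g,h)\lambda_{gh},\qquad c(g,h)\in\mathbb C^*.$$
If $c=1$, it is a *linearization*. Let $P\in\mathcal Q(S)$ be the object represented by any acyclic sheaf of rank one.

**Proposition 4.** *The following are equivalent.*

(i) *$G$ has a tame lift.*

(ii) *$P$ has a projective linearization in $\mathcal Q(S)$.*

(iii) *Some acyclic coherent sheaf of rank one on $S$ has a projective linearization.*

*Proof.* Fix a framing of $P$. By Lemma 3, the tame lifts of $g$ are the maps
$$\Phi_g(a)=\lambda_g\circ g^*a\circ\lambda_g^{-1},\tag{2}$$
where $\lambda_g:g^*P\to P$ is an isomorphism in $\mathcal Q(S)$. We have $\Phi_g\Phi_h=\Phi_{gh}$ exactly when $\lambda_g\circ g^*\lambda_h\circ\lambda_{gh}^{-1}$ is central. By Lemma 1, this proves (i)⇔(ii). Clearly (iii) implies (ii).

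Assume (ii). Let $\mathcal W$ be the category of acyclic torsion sheaves. Torsion sheaves have no $H^2$, which has two consequences.

- The image of a morphism in $\mathcal W$ has $H^0=0$ as a subsheaf and $H^1=0$ as a quotient. So $\mathcal W$ is closed under images, kernels and cokernels.
- For an acyclic complex with torsion cohomology sheaves, the hypercohomology spectral sequence has two columns and degenerates. So these sheaves lie in $\mathcal W$.

Represent $P$ by an ideal sheaf $I_q$. Form the quasi-coherent sheaf
$$\widehat P=\varinjlim\ \mathcal H^0(E'),$$
where the colimit runs over the filtered category of morphisms $P\to E'$ of acyclic complexes that are generically isomorphisms. This is the standard localization of the functor $\mathcal H^0$ [12, Ch. 7]. It is a $\mathbb C$-linear functor on $\mathcal Q(S)$ and commutes with each $g^*$. So $\widehat P$ inherits a projective linearization, and $G$ acts on the set of its subsheaves.

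Let $C$ be the cone of $P\to E'$. Since $P$ is torsion free, there is an exact sequence
$$0\to P\to\mathcal H^0(E')\to\mathcal H^0(C)\to0,\qquad \mathcal H^0(C)\in\mathcal W.$$
Thus $P\subset\widehat P$, and $\widehat P/P$ is a filtered colimit of sheaves in $\mathcal W$. The image of each of these in the colimit is again in $\mathcal W$, because the kernels of the transition maps stabilize.

Call a subsheaf of $\widehat P$ *admissible* if it is coherent, acyclic and contains $P$. We have shown that $\widehat P$ is the directed union of its admissible subsheaves, which all have rank one. If $E_1,E_2\subset E_3$ are admissible, then
$$(E_1\cap E_2)/P=\ker(E_1/P\to E_3/E_2)\in\mathcal W,$$
so $E_1\cap E_2$ is admissible.

Choose an admissible $E_0$ containing $gP$ for every $g\in G$. Each $gE_0$ is acyclic and contains $P$, so it is admissible. Then $\bigcap_g gE_0$ is admissible and $G$-invariant, which proves (iii). ∎

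### 3.2 Proof of Theorem 1

Let $F$ be a PRE of period $n$. The procedure is as follows.

1. Choose a model $S$ on which $F$ is an automorphism.
2. Choose a fixed point $q\in S$. One exists by the holomorphic Lefschetz formula, since $H^1(S,\mathcal O)=H^2(S,\mathcal O)=0$.
3. Give the acyclic sheaf $I_q$ its natural linearization, and define $\Phi$ by (2). It is a tame lift with $\Phi^n=\mathrm{id}$.
4. Substitute elements of $B$. By Lemma 1, $\Phi_B^n=\mathrm{id}$. No smaller iterate is the identity, since $\Phi_B$ restricts to $F$ on scalar pairs.

Uniqueness follows from the usual argument for Hilbert's Theorem 90. Write $\mathrm{Ad}_w(a)=waw^{-1}$. By Lemma 3, any other tame lift has the form $\Phi'=\mathrm{Ad}_w\circ\Phi$. Put $N_0=1$ and $N_i=w\Phi(w)\cdots\Phi^{i-1}(w)$. If $\Phi'^n=\mathrm{id}$, then $N_n$ is central, and after rescaling $w$ we have $N_n=1$.

The automorphisms $1,\bar\Phi,\dots,\bar\Phi^{n-1}$ are linearly independent over $K$. So for some $a\in A$, the element $b=\sum_{i=0}^{n-1}N_i\Phi^i(a)$ satisfies $\bar b\ne0$ and is a unit. Since $w\Phi(b)=b$, we obtain $\Phi'=\mathrm{Ad}_b\circ\Phi\circ\mathrm{Ad}_b^{-1}$. ∎

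### 3.3 Proof of Theorem 2

Suppose first that $\mathrm{Pic}(S)^G\ne\mathbb ZK_S$. A del Pezzo surface other than $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ contains a $(-1)$-curve, so its canonical class is primitive. Hence $S$ is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or a conic bundle. Take respectively $\mathcal O(-1)$, $\mathcal O(-1,-1)$ or the pull-back of $\mathcal O_{\mathbb P^1}(-1)$. This line bundle is acyclic. Its class is invariant, so it is projectively linearized, and Proposition 4 gives a lift.

From now on let $\mathrm{Pic}(S)^G=\mathbb ZK_S$ and $d=K_S^2$.

**Existence of a lift.** Suppose that for every prime $p\mid d$, a Sylow $p$-subgroup has a fixed point. Then $d$ and the sizes of the $G$-orbits have greatest common divisor one.

If $d=1$, the base point of $|-K_S|$ is fixed, and we use its ideal sheaf. If $d\geq2$, the kernel of the surjection
$$H^0(\omega_S^{-1})\otimes\mathcal O\to\omega_S^{-1}$$
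is acyclic and linearized, of rank $d$. For an orbit $Z$, the sheaf $\bigoplus_{q\in Z}I_q$ is acyclic and linearized, of rank $|Z|$. Taking direct sums, we find linearized acyclic sheaves $M,M'$ of ranks $r+1$ and $r$.

By Galois descent for $K/K^G$, their generic fibres have invariant bases. So there is an equivariant surjection between the generic fibres. By Lemma 2(c), it lifts to a morphism $M\to M'$ in $\mathcal Q(S)$, and averaging over $G$ makes this lift equivariant. It is a map $A^{r+1}\to A^r$ with surjective reduction. Therefore it splits, and its kernel is isomorphic to $P$. The linearization of $M$ restricts to this kernel, so Proposition 4(ii) holds.

**Nonexistence of a lift.** Suppose that $p\mid d$ and that a Sylow $p$-subgroup $H$ has no fixed point. All congruences below are modulo $p$. Every $H$-orbit has size divisible by $p$, so every linearized sheaf of finite length has $\chi\equiv0$.

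*Claim. Every $G$-linearized coherent torsion sheaf $T$ has $\chi(T)\equiv0$.*

Filter $T$ by powers of the ideal of the reduced one-dimensional part of its support. Pull each graded piece back to the normalization and divide by torsion. This changes $\chi$ only by lengths of linearized sheaves of finite length. So it suffices to treat a linearized vector bundle $V$, of rank $r$, on the normalization $\nu:\widetilde D\to D$ of a reduced curve $D$ whose components are permuted transitively by $G$.

Write $D\sim-aK_S$. Then
$$\chi(\mathcal O_{\widetilde D})\equiv\chi(\mathcal O_D)=-\frac{a(a-1)}2\,d\equiv0 .$$
By Riemann–Roch, $\chi(V)=\deg V+r\chi(\mathcal O_{\widetilde D})\equiv\deg V$.

Let $k$ be the number of components of $D$. The degree of $V$ is the same on each, so we are done if $p\mid k$. Otherwise $H$ preserves a component $C$ of $\widetilde D$. From $k\deg(\nu^*\omega_S|_C)=-ad$ we get $\deg(\nu^*\omega_S|_C)\equiv0$.

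Let $H_0\subset H$ be the kernel of the action on $C$. At a general point of $\nu(C)$, it acts faithfully on the tangent plane of $S$ and trivially on the tangent line of the curve. So it acts on $\nu^*\omega_S|_C$ by a faithful character, and every character of $H_0$ is a power of this one. Hence, for some $j$, the group $H_0$ acts trivially on the line bundle
$$N=(\det V\otimes\nu^*\omega_S^{\,j})|_C .$$
By Hilbert's Theorem 90 for $H/H_0$, the bundle $N$ has a nonzero invariant rational section. Its divisor is a sum of $H$-orbits, and $H$ has no fixed point on $C$. Thus $\deg N\equiv0$, so $\deg V|_C\equiv0$. This proves the claim.

Now suppose that $G$ has a tame lift. Take a sheaf $E$ as in Proposition 4(iii), with torsion subsheaf $T$. The line bundle $L=(E/T)^{\vee\vee}$ is invariant, so $L\cong\omega_S^m$ for some $m$. It inherits a projective linearization with the same cocycle as $E$. Since $\omega_S^m$ has a linearization and its automorphisms are scalars, this cocycle is a coboundary. After rescaling, $E$ is therefore linearized. The quotient $L/(E/T)$ has finite length, so the claim gives
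$$0=\chi(E)\equiv\chi(L)=1+\frac{m(m-1)}2\,d\equiv1 ,$$
a contradiction.

**The possible degrees.** The equality $\mathrm{Pic}(S)^G=\mathbb ZK_S$ forces $d\le6$. Condition 2 cannot hold for $d=1$. For $d=5$ we have $\mathrm{Aut}\,S=S_5$, so a Sylow 5-subgroup is cyclic and has a fixed point. Examples for $d=2,3,4,6$ are given in §4.3. ∎

## 4. Example

### 4.1 PRE of Period 2

The direct substitution $X=x,\ Y=h(x)y^{-1}$ has second iterate $(x,\ h(x)\,y\,h(x)^{-1})$. The corrected map is
$$X=y^{-1}xy,\qquad Y=y^{-1}h(x).$$
It has period 2, because $Y^{-1}XY=x$ and $Y^{-1}h(X)=y$. Theorem 1 also gives noncommutative versions of the Geiser and Bertini involutions, with period exactly 2.

### 4.2 PRE of Period 5

Let $\varphi=(1+\sqrt5)/2$, so that $(\varphi,\varphi)$ is a fixed point of $X=(1+x)/y,\ Y=x$. A tame lift of period 5 is
$$X=w\,y^{-1}(1+x)\,w^{-1},\qquad Y=w\,x\,w^{-1},\qquad w=(y-\varphi)^{-1}(1+x-\varphi y).\tag{3}$$
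We check the period directly in the appendix. The coefficients are real, so (3) is a PRE of period 5 on the quaternionic plane $\mathbb H^2=\mathbb R^8$, as well as on pairs of matrices of every size.

More generally, Lemmas 1 and 2 hold over $\mathbb R$ with the same proofs, and formula (2) applies to the natural linearization of $I_q$. So a real planar PRE has a quaternionic version of the same period whenever it is an automorphism with a real fixed point on some real model.

### 4.3 Groups without a Tame Lift

A finite group fixing a point of $S$ acts faithfully on the tangent plane there. So $(\mathbb Z/p)^3$ never has a fixed point.

Let $G$ be the group of order 24 generated by the two PREs
$$(x,y)\mapsto(x/y,\ x),\qquad (x,y)\mapsto(-x,\ y),$$
of periods 6 and 2. It acts on the toric del Pezzo surface of degree 6 and permutes the six boundary curves transitively. Hence $\mathrm{Pic}(S)^G=\mathbb ZK_S$. Its Sylow 2-subgroup consists of the maps $(\pm x,\pm y)$ and $(\pm x^{-1},\pm y^{-1})$, and is isomorphic to $(\mathbb Z/2)^3$. So $G$ has no tame lift. Nevertheless each Sylow subgroup has one: the 2-subgroup by these same formulas, and the cyclic 3-subgroups by Theorem 1.

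For the other degrees, take the following diagonal actions:

- $(\mathbb Z/2)^4$ on a smooth intersection of two diagonal quadrics in $\mathbb P^4$;
- $(\mathbb Z/3)^3$ on the Fermat cubic surface;
- $(\mathbb Z/2)^3$, by sign changes, on $t^2=\xi_0^4+\xi_1^4+\xi_2^4$.

In each case the quotient is $\mathbb P^2$, so $\mathrm{Pic}(S)^G=\mathbb ZK_S$, and there is no fixed point.

## 5. Conclusion

For planar base maps, the substitution procedure of [1] extends from commutative algebras to all finite dimensional associative algebras, with no change of period. In group theoretic terms, Usnich's extension
$$1\to\mathrm{Inn}\,A\to\{\text{tame automorphisms of }A\}\to\mathrm{Cr}\to1$$
splits over every finite cyclic subgroup but does not split over $\mathrm{Cr}$. Theorem 2 determines all the finite subgroups over which it splits.

The nonexistence statement concerns tame lifts only. We also do not treat base maps of dimension three or more, since the proof of Lemma 2(b) uses that $\Lambda$ is hereditary, which is special to low dimension.

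## Appendix: The flow of (3)

Let $\Phi$ be the substitution $x\mapsto y^{-1}(1+x)$, $y\mapsto x$. It is tame, as the chain
$$(x,y)\to\big((1+x)^{-1},(1+x)^{-1}y\big)\to\big(1+x,\ y^{-1}(1+x)\big)\to\big(y^{-1}(1+x),\ x\big)$$
shows. Put $x_k=\Phi^k(y)$. Then $x_kx_{k+2}=1+x_{k+1}$, which gives
$$x_kx_{k+1}x_{k+3}=1+x_k+x_{k+1},\qquad x_{k+2}x_{k+3}x_{k+5}=x_kx_{k+2}x_{k+3}.\tag{4}$$

Let $u_k=(1+x_k)(1+x_{k+1})x_{k+3}=(1+x_k)x_kx_{k+2}x_{k+3}$. By the first identity of (4),
$$u_k=x_kx_{k+1}(1+x_{k+3})x_{k+3}=(1+x_k+x_{k+1})(1+x_{k+3})=(1+x_{k+1})(1+x_{k+2}^{-1})(1+x_{k+3})=u_{k+1}.$$
Call this common value $u$. The second identity of (4) gives $ux_{k+5}=x_ku$, so $\Phi^5=\mathrm{Ad}_u^{-1}$.

The map (3) is $\mathrm{Ad}_w\circ\Phi$. Its fifth power is $\mathrm{Ad}_W\circ\Phi^5$, where $W=w_0w_1w_2w_3w_4$ and $w_k=\Phi^k(w)$. It remains to show that $W=u$.

Put $z_k=x_k-\varphi$. Since $\varphi^2=\varphi+1$, we have $x_kz_{k+2}=z_{k+1}-\varphi z_k$. Hence
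$$w_k=z_k^{-1}x_kz_{k+2},\qquad z_{k+1}w_k=x_kz_{k+2}z_k^{-1}z_{k+1}.$$
Apply the last identity for $k=1,3$, and then the second identity of (4) for $k=0,1$:
$$W=z_0^{-1}x_0x_1z_3z_1^{-1}\,x_2x_3z_5\,z_3^{-1}x_4z_6=\mu\,z_0x_2z_3^{-1}z_1x_3x_4,\qquad \mu=z_0^{-1}x_0x_1z_3z_1^{-1}.$$

Set $\alpha=z_0^{-1}x_0$ and $\beta=(1+x_1)z_1^{-1}$. By (4), $x_0x_1z_3=-\varphi(z_0+z_1+z_0z_1)$, so $\mu=-\alpha-\varphi^{-1}\beta$. In particular $\mu\alpha^{-1}\beta=\beta\alpha^{-1}\mu$. Also $z_0x_2z_1^{-1}=\alpha^{-1}\beta$ and $z_3^{-1}=z_1^{-1}\mu^{-1}\alpha x_1$. Therefore
$$W=\mu\alpha^{-1}\beta\mu^{-1}\alpha\,x_1z_1x_3x_4=\beta\,x_1z_1x_3x_4=(1+x_1)x_1x_3x_4=u .$$
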